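\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Def}[Lem]{Definition}

\title{A sharp delay threshold for global synchronization in populations of degrade-and-fire oscillators with common activator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the Mather--Hasty--Tsimring model of quorum sensing gene oscillators, any small feedback delay is known to make the synchronized oscillations locally stable, but stable multi-cluster oscillations may coexist with them. Here, we determine when the delay synchronizes the population from almost every initial condition. For weak coupling and small delay $\tau$, we prove that this happens as soon as $\tau$ exceeds $(1+o(1))\beta R^2/24$, where $\beta$ is the degradation rate of the activator and $R$ is the uncoupled period. This threshold is sharp for every even population size. Below it, the time-averaged number of clusters in almost every trajectory is at most $(1+o(1))\beta R^2/(12\tau)$. These results hold for any given population size when the delay takes a single value, and for all sizes simultaneously when it has a bounded density, however narrow. The proof rests on the growth of volumes in logarithmic coordinates for the intervals between firings. It makes no assumption on the nature of the attractors.
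\end{abstract}

\section{Introduction}
Colonies of bacteria that carry a synthetic gene clock can oscillate in unison when the cells share a diffusing activator \cite{DMTH10}. In each cell, a repressor protein is produced in brief bursts and then slowly degraded. This {\sl degrade-and-fire} (DF) cycle can be idealized as a sawtooth \cite{MBHT09}. Populations of such oscillators have proved accessible to rigorous analysis, especially when they interact through their repressors \cite{FT11,FT14,BF17}.

Interaction through a common activator was modelled by Mather, Hasty and Tsimring \cite{MHT14}. In their model, the repressors drive the synthesis of an activator, which is degraded at rate $\beta$. A repressor that reaches zero is reset to $R+\nu A(t-\tau)$, where $A$ is the activator concentration and $\tau$ is a delay. They studied conditions for one-cluster and multi-cluster oscillations and found that the delay is important for synchrony. Fernandez and Tanzi \cite{FT24} proved a local version of this finding: the synchronized periodic orbit is unstable for $\tau=0$ and asymptotically stable for every small $\tau>0$. They also showed that it can coexist with stable multi-cluster orbits. Local stability therefore leaves open the question raised by the experiments, namely whether a population that starts out of sync ends up synchronized.

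The classical result of this global kind is the theorem of Mirollo and Strogatz on pulse-coupled oscillators \cite{MS90}. Proofs that almost every trajectory synchronizes, in populations of arbitrary size, usually rely on some special structure. Examples are the absorption of oscillators in finite time \cite{MS90}, the constants of motion of sinusoidal coupling \cite{WS94}, and a gradient structure that reduces the problem to the study of equilibria \cite{PRY25}. No such structure is known for the present model, in which quasi-periodic, heteroclinic or chaotic attractors cannot be excluded {\sl a priori}.

The purpose of this paper is to prove a global synchronization theorem for this model. We show that, for weak coupling and small delay, the outcome is governed by the critical value
\[
\tau_c=\frac{\beta R^2}{24}.
\]
Up to factors arbitrarily close to $1$, the results are as follows.
\begin{itemize}
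\item If $\tau>\tau_c$, almost every trajectory converges to the synchronized periodic orbit.
\item If $\tau<\tau_c$, the time-averaged number of clusters is at most $2\tau_c/\tau$ in almost every trajectory.
\item If $\tau<\tau_c$, $\beta R$ is small and the population size $N$ is even, an open set of trajectories does not synchronize.
\end{itemize}
We also allow the delay to be distributed, with mean $\tau$. For a single delay, as in \cite{MHT14,FT24}, the smallness condition on $\tau$ depends on $N$. For a delay with a bounded density, no condition depends on $N$.

The main tool is an inequality satisfied by almost every trajectory. It is obtained by measuring volumes with the inverse product of the intervals between consecutive firings as a density. The idea of deducing almost global convergence from an expanding density is due to Rantzer \cite{R01}; see \cite{TK26} for recent applications to Kuramoto models. Inverse product densities and time averages of logarithmic derivatives are classical for replicator equations \cite{HS98}. Our identity \eqref{GAPID} is akin to the integration by parts over gaps that Polyanskiy, Rigollet and Yao \cite{PRY25} apply to equilibria.

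Section \ref{S-MODEL} defines the dynamics and gives preliminary estimates. The results are stated in Section \ref{S-RESULTS}, where the sharpness of the threshold is also proved. Section \ref{S-VOLUME} establishes the volume inequality and a first application, with explicit conditions on $\beta$ and $\tau$. The main theorem is proved in Section \ref{S-LIMIT}. The computation of a Jacobian is deferred to Appendix \ref{A-JAC}.

\section{The dynamical system and preliminary estimates}\label{S-MODEL}
\subsection{Equations and initial data}
The repressor concentrations $x_1,\dots,x_N$, taken left continuous, and the activator concentration $A$ evolve according to
\begin{align}
&\left\{\begin{array}{lcl}
\dot x_i(t)=-1&\text{if}&x_i(t)>0,\\
x_i(t^+)=T(t):=R+\nu\int A(t-s)\,\kappa(ds)&\text{if}&x_i(t)=0,
\end{array}\right.\label{ODE1}\\
&\quad\dot A(t)=\frac1N\sum_{i=1}^Nx_i(t)-\beta A(t).\label{ODE2}
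\end{align}
Here $N\ge2$, $R,\beta,\nu>0$, and $\kappa$ is a probability measure with mean $\tau$. The system of \cite{FT24} is the case $\kappa=\delta_\tau$. Resets are called {\bf firings}. We always assume that
\[
\kappa\big((0,R/4]\big)=1,\qquad \beta R\le1,\qquad \lambda:=\nu/\beta\le c,
\]
where $c>0$ is a sufficiently small absolute constant. Unless otherwise stated, the constants $C$ and those in $O(\cdot)$ are absolute. In particular, they do not depend on $N$.

Let $A_{\max}=R/(\beta-\nu)$. A history $A|_{[-R/4,0]}$ is {\bf admissible} if it takes values in $[0,A_{\max}]$ and is $\beta A_{\max}$-Lipschitz. An initial datum consists of an admissible history and a vector
\[
\mathbf x^0\in[0,T(0)]^N,
\]
so that no concentration exceeds the current reset value. Since $R+\nu A_{\max}=\beta A_{\max}$, an induction on the firings shows that $0\le A\le A_{\max}$ and $|\dot A|\le\beta A_{\max}$ at all times. The map
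\[
f(t)=t+T(t)
\]
sends each firing time of an oscillator to its next one. It is increasing, hence $x_i(t)\le T(t)$ for all $t$. This class of data is thus forward invariant, and every trajectory in the attracting set of \cite{FT24} enters it in finite time. We say that a property holds for {\bf almost every trajectory} if, for every admissible history, it holds for Lebesgue almost every $\mathbf x^0$.

Our statements do not depend on the unit of time. In all proofs, and in the rest of this section, we choose this unit (rescaling $x_i$ as a time and $A$ as a squared time) so that
\[
R=1-\lambda/2.
\]
Then $R\le T(t)\le1+\lambda$, $|\dot A|\le2$ and $\beta\le4/3$.

\subsection{Firing times and long-time profile of the activator}
The firing times of oscillator $i$ are $t_i^k=f^k(x_i^0)$, $k\ge0$. Up to relabelling and to a null set, we have $0<x_1^0<\dots<x_N^0<T(0)$. The sequence $t_{kN+i}:=t_i^k$ is then increasing. The indices $kN<n\le(k+1)N$ form the $k$th {\bf round}, denoted by $\mathcal R_k$. The intervals $[t_n,t_{n+1})$ are called {\bf gaps} and their lengths are denoted by $g_n$.

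We have $f'=1+\nu v$, where $v(t)=\int\dot A(t-s)\kappa(ds)$. Let $\omega$ be the measure of delayed firings,
\[
\omega(I)=\frac1N\sum_nT(t_n)\,\kappa(I-t_n).
\]
By \eqref{ODE2}, the function $v$ is left continuous on $(R/4,\infty)$, where it satisfies
\begin{equation}\label{DV}
dv=d\omega-(1+\beta v)\,dt.
\end{equation}

The {\bf phase} $\varphi_i(t)\in(0,1]$ is the relative position of $t$ in the interval $(t_i^k,t_i^{k+1}]$ that contains it. We write $A=\frac1N\sum_iA_i$, where $\dot A_i=x_i-\beta A_i$ and $A_i(0)=A(0)$. An oscillator of constant period $T_0\in[R,\beta A_{\max}]$ generates the profile $\alpha_{T_0}$ on $\R/\Z$ defined by
\[
\alpha_{T_0}'(\varphi)=T_0^2(1-\varphi)-\beta T_0\,\alpha_{T_0}(\varphi)\ \text{ on }(0,1),\qquad\alpha_{T_0}(0)=\alpha_{T_0}(1).
\]
It satisfies $0\le\beta\alpha_{T_0}\le T_0$. For $T_0=1$, we have $|\alpha_1-\frac1{2\beta}|\le1$ and $\alpha_1'=P$, where
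\begin{equation}\label{PROFILE}
P(\varphi)=\frac{e^{-\beta\varphi}}{1-e^{-\beta}}-\frac1\beta,\qquad P(\tfrac12+z)=-z+\beta\Big(\frac{z^2}2-\frac1{24}\Big)+O(\beta^2).
\end{equation}
The function $P$ is convex and decreasing, with $P(\frac12)<0$ and $-\frac12\le P(1)\le-\frac12+\frac\beta{12}$. In particular, $P\le-\frac16$ on $[\frac34,1]$.

\begin{Lem}\label{LATE}
There exists $t_*$, depending only on $\beta$ and $\nu$, such that for $t\ge t_*$ we have $T(t)=1+O(\nu)$, $\dot\varphi_i(t)=1+O(\nu)$, $\dot A_i(t)=P(\varphi_i(t))+O(\nu)$ and
\begin{equation}\label{VFORM}
v(t)=\frac1N\sum_{j=1}^N\int P(\varphi_j(t-s))\,\kappa(ds)+O(\nu).
\end{equation}
\end{Lem}
\begin{proof}
The function $e_i=A_i-\alpha_{T_0}(\varphi_i)$ is continuous and is $O(1/\beta)$. On $(t_i^k,t_i^{k+1})$, it satisfies $\dot e_i=-\beta e_i+O(|T(t_i^k)-T_0|)$. Hence
\begin{equation}\label{RELAX}
\limsup_{t\to\infty}|A_i(t)-\alpha_{T_0}(\varphi_i(t))|\le\frac C\beta\limsup_{k\to\infty}|T(t_i^k)-T_0|,
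\end{equation}
and the same holds with a supremum over all trajectories inside each $\limsup$. Take $T_0=1$ and let $\Delta=\limsup_t\sup|T(t)-1|$. Since $T(t)-1=\nu\int(A(t-s)-\frac1{2\beta})\kappa(ds)$, we get $\Delta\le\nu+C\lambda\Delta$, so $\Delta\le2\nu$. The remaining estimates follow from \eqref{RELAX}, from $\dot A_i=x_i-\beta A_i$ and from $P(\varphi)=1-\varphi-\beta\alpha_1(\varphi)$.
\end{proof}

\subsection{A criterion for synchronization}
A {\bf block} is an interval $G=[t_p,t_q]$ with $0\le q-p<N$. It is {\bf full} if $q-p=N-1$. Its image $f(G)$ is the block $[t_{p+N},t_{q+N}]$. By \eqref{VFORM}, we have $1+\beta v>0$ after $t_*$. Therefore, when $t_p\ge t_*$, equation \eqref{DV} gives
\begin{equation}\label{BLOCK}
v(t)\le v(t_p)+\omega([t_p,t_q))\quad\text{for all }t\in[t_p,t_q].
\end{equation}

\begin{Def}
A trajectory {\bf synchronizes} if $|f^k(G)|\to0$ exponentially for some full block $G$, the reset values $T(t_n)$ converge to the period $T_0$ of a synchronized periodic orbit, and $A(t)-\alpha_{T_0}(\varphi_1(t))\to0$.
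\end{Def}

\begin{Lem}\label{TRAP}
There is an absolute constant $\eta_0>0$ such that a trajectory synchronizes whenever it has a full block $G=[t_p,t_q]$ with $t_p\ge t_*$,
\[
|G|\le\eta_0\quad\text{and}\quad\frac1N\sum_{j=p}^q\kappa\big((0,t_q-t_j]\big)\le\eta_0.
\]
\end{Lem}
\begin{proof}
Only the firings in $G$ contribute to $\omega(G)$, so $\omega(G)\le2\eta_0$. For $s\in(0,\frac14]$, all phases at time $t_p-s$ are at least $\frac34-O(\eta_0+\nu)$. By \eqref{VFORM} and \eqref{BLOCK}, we have $v\le-\frac1{10}$ on $G$. Thus $f$ contracts all distances in $G$ by the factor $1-\nu/10$, and $f(G)$ satisfies the same assumptions. It follows that $|f^k(G)|\to0$ exponentially.

By the intermediate value theorem, the equation $T_0=R+\nu\int\alpha_{T_0}(-s/T_0)\kappa(ds)$ has a solution in $[R,\beta A_{\max}]$. This solution defines a synchronized periodic orbit. Let $\Delta=\limsup_n|T(t_n)-T_0|$. For every $j$, we have $\varphi_j(t_n-s)=-s/T(t_{n-N})+o(1)$ modulo $1$. Together with \eqref{RELAX}, this gives $\Delta\le C\nu(\Delta/\beta+\Delta)\le C\lambda\Delta$. Hence $\Delta=0$, and \eqref{RELAX} yields the convergence of $A$.
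\end{proof}

\section{The delay threshold for global synchronization}\label{S-RESULTS}
Given $M\ge2$, we consider two settings.
\begin{itemize}
\item[(F)] {\sl Fixed delay:} $\kappa=\delta_\tau$ and $N\le M$.
\item[(D)] {\sl Distributed delay:} $\kappa$ has a density bounded by $M/\tau$ and supported in $[0,M\tau]$, and $N$ is arbitrary.
\end{itemize}
To count clusters, we place the firings of round $k$ on the circle $\R/\Z$ by letting
\[
\theta_i^k=\frac{t_i^k-t_1^k}{T(t_1^k)},\qquad S^k=\{\theta_1^k,\dots,\theta_N^k\}.
\]
The number of clusters of a closed set $S$ at resolution $\delta$, denoted by $K_\delta(S)$, is the least number of open arcs of length $\delta$ that cover $S$. Recall that $\tau_c=\beta R^2/24$.

\begin{Thm}\label{MAIN}
For every $\delta\in(0,1)$ and $M\ge2$, there exists $\epsilon>0$ with the following property. Assume that (F) or (D) holds, that $\nu\le c\delta^2\beta$ and that $\tau\le\epsilon R$.

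\noindent
(i) If $\tau\ge(1+\delta)\tau_c$, then almost every trajectory synchronizes.

\noindent
(ii) If $\tau<(1+\delta)\tau_c$, then almost every trajectory satisfies
\[
\limsup_{k\to\infty}\frac1k\sum_{l<k}K_\delta(S^l)\le(1+\delta)\frac{2\tau_c}\tau.
\]
\end{Thm}
The value $\tau_c$ in item {\sl (i)} cannot be lowered.

\begin{Pro}\label{SHARP}
Let $\delta\in(0,1)$ and let $N$ be even. Assume that $\nu\le c\delta^2\beta$, $\beta R\le c\delta$ and $\tau\le(1-\delta)\tau_c$. Then there are an admissible history and a non-empty open set of vectors $\mathbf x^0$ whose trajectories do not synchronize.
\end{Pro}
The proof shows that $\tau_c$ is, to leading order, the delay at which two equal clusters in antiphase lose their stability. Theorem \ref{MAIN} says that, beyond this value, no other behaviour competes with synchrony on a set of positive measure.

Global synchronization is not confined to asymptotically small $\beta$ and $\tau$. For some delay laws, we obtain explicit conditions on these two parameters, at the price of a larger constant.

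\begin{Pro}\label{EXPLICIT}
Assume that $\kappa$ has a non-increasing density on $(0,R/4]$ and that $\tau\ge\beta R^2/5$. Then there exists $\nu_0>0$ such that, for every $\nu<\nu_0$ and every $N$, almost every trajectory synchronizes.
\end{Pro}
Proposition \ref{EXPLICIT} and Theorem \ref{MAIN} are proved in Sections \ref{S-VOLUME} and \ref{S-LIMIT} respectively.

\begin{proof}[Proof of Proposition \ref{SHARP}]
Let $h_0=\sqrt\delta/8$, and choose $w\in(0,\nu]$ with $\kappa((0,w])\le\frac1{40}$. Consider two consecutive blocks of $N/2$ firings that start at $t_p\ge t_*+2$ and at $t_{p+N/2}=t_p+\frac12+h$. We claim that $f$ preserves the following condition: both blocks have length at most $w$, and $|h|\le h_0$.

By \eqref{PROFILE} and \eqref{VFORM}, we have $v\le-\frac14+\frac{h_0}2+O(\beta)$ at the start of either block. The $\omega$-measure of each block is at most $\frac1{20}$. By \eqref{BLOCK}, their lengths do not increase.

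The increment of $h$ under $f$ is $\nu\int_{t_p}^{t_{p+N/2}}v$. Integrating \eqref{VFORM}, then using \eqref{PROFILE} and $\tau\le\beta/24$, we get
\begin{align*}
\int_{t_p}^{t_{p+N/2}}v&=\frac12\int\Big(\alpha_1(\tfrac12+h-s)-\alpha_1(\tfrac12-h-s)\Big)\kappa(ds)+O(\nu)\\
&=h\Big(\tau-\frac\beta{24}+\frac{\beta h^2}6+O(\beta^2)\Big)+O(\nu).
\end{align*}
The factor of $h$ is at most $-\delta\beta/48$. Since $\nu\le c\delta^2\beta$, the increment has the sign of $-h$ when $h_0/2\le|h|\le h_0$. It is always smaller than $h_0/2$ in modulus. The claim follows.

There is a periodic orbit with two equal clusters in antiphase. Its period solves
\[
T_0=R+\frac\nu2\int\big(\alpha_{T_0}(-s/T_0)+\alpha_{T_0}(\tfrac12-s/T_0)\big)\kappa(ds).
\]
On this orbit, the two blocks have length $0$ and $h=O(\nu)$. Take its history at an instant between two firings. By continuity, all nearby vectors $\mathbf x^0$ satisfy the condition above in some round after $t_*+2$, hence forever.
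\end{proof}

\section{Volume growth along typical trajectories}\label{S-VOLUME}
Define
\[
E(x)=\frac{e^{\beta x}-1}\beta,\qquad\psi(g)=\frac g2\coth\frac{\beta g}2-\frac1\beta=\frac{\beta g^2}{12}\big(1+O(\beta^2)\big).
\]
For $t\in[t_n,t_{n+1})$, let $r(t)=E(t-t_n)/E(g_n)$. When $\beta$ is small, this is essentially the relative position of $t$ in its gap. Let
\[
J_n=\int_{[t_n,t_{n+1})}r\,d\omega,\qquad J^k=\sum_{n\in\mathcal R_k}J_n,\qquad\Psi^k=\sum_{n\in\mathcal R_k}\psi(g_n).
\]

\begin{Pro}\label{VOLUME}
Almost every trajectory satisfies
\begin{equation}\label{VOLINEQ}
\limsup_{k\to\infty}\frac1k\sum_{l<k}\big(J^l+\Psi^l\big)\le\frac1{E(1)}\int E\,d\kappa+\psi(1)+C\nu.
\end{equation}
\end{Pro}
Up to $O(\nu)$, the right-hand side is the value of the left-hand side on the synchronized orbit. To see where $\tau_c$ comes from, consider $K$ equally spaced clusters, with $\beta$ and $\tau$ small. Then $J^k\simeq K\tau$ and $\Psi^k\simeq\beta/(12K)$. Neglecting $\nu$, the inequality becomes $(K-1)(\tau-\frac\beta{12K})\le0$, which forces $K=1$ when $\tau>\beta/24$.

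\subsection{Proof of the volume inequality}
Fix an admissible history, and regard $\mathbf t^k=(t_1^k,\dots,t_N^k)$ as a function of $\mathbf x^0$ in the open simplex $0<x_1^0<\dots<x_N^0<T(0)$. We use the maximum norm on $\R^N$ and the associated operator norm. The next statement is proved in Appendix \ref{A-JAC}.

\begin{Lem}\label{JAC}
(i) If $\xi^k$ is the difference of the values of $\mathbf t^k$ at two initial vectors, then $\|\xi^{k+1}-\xi^k\|\le C\nu\|\xi^k\|$. In particular, $\mathbf x^0\mapsto\mathbf t^k$ is bi-Lipschitz, and its derivative $Z^k$ exists and is invertible almost everywhere.

\noindent
(ii) For almost every $\mathbf x^0$ and all sufficiently large $k$, we have
\[
\log\frac{|\det Z^{k+1}|}{|\det Z^k|}=\sum_{n\in\mathcal R_k}\log(1+\nu v(t_n))-\nu\int P(1-s)\,\kappa(ds)+O(\nu^2).
\]
\end{Lem}
We estimate in two ways the quantity
\[
\rho_k(\mathbf x^0)=|\det Z^k|\prod_{n\in\mathcal R_k}g_n^{-1}.
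\]

\paragraph{Polynomial upper bound.} Let $\Sigma_\eta$ be the set of $\mathbf x^0$ for which all gaps of round $0$ have length at least $\eta>0$. On this set, the gap lengths in round $k$ lie in $[\eta(1-2\nu)^k,2]$, and one of them is at least $R/N$. On the subset where $g_n\ge R/N$ for a given $n\in\mathcal R_k$, we use the coordinates $\mathbf y=(t_{n+1},\dots,t_{n+N})$.

Up to a permutation, $\mathbf y$ is obtained from $\mathbf t^k$ by replacing some coordinates with those of $\mathbf t^{k+1}$. By Lemma \ref{JAC}{\sl (i)}, the map $\mathbf x^0\mapsto\mathbf y$ is Lipschitz and injective, with Jacobian at least $2^{-N}|\det Z^k|$. The differences $y_{i+1}-y_i$ are the other $N-1$ gap lengths of round $k$, up to factors in $[1-2\nu,1+2\nu]$. Since $0\le y_1\le2(k+2)$, a change of variables gives
\[
\int_{\Sigma_\eta}\rho_k\,d\mathbf x^0\le C_N(k+2)\left(\int_{\eta(1-2\nu)^{k+1}}^2\frac{dg}g\right)^{N-1}\le C_{N,\eta}(k+1)^N.
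\]
Thus $\sum_k\rho_k/(k+1)^{N+2}$ is integrable on $\Sigma_\eta$. Letting $\eta\to0$, we conclude that
\begin{equation}\label{SUBEXP}
\limsup_{k\to\infty}\frac1k\log\rho_k\le0\quad\text{almost everywhere.}
\end{equation}

\paragraph{Growth rate.} Let $\bar v_n$ be the mean of $v$ over the $n$th gap, so that $g_{n+N}=g_n(1+\nu\bar v_n)$. We multiply \eqref{DV} by $r$ and integrate by parts over this gap. Since $r$ goes from $0$ to $1$ and $r'=\beta r+1/E(g_n)$, we obtain
\begin{equation}\label{GAPID}
v(t_{n+1})-\frac{g_n}{E(g_n)}\bar v_n=J_n-\frac1\beta+\frac{g_n}{\beta E(g_n)}=J_n+\psi(g_n)-\frac{g_n}2.
\end{equation}
Let $\Phi(g)=1-e^{-\beta g}$. The function $\log(\Phi(g)/g)$ has derivative $1/E(g)-1/g$ and bounded second derivative. Therefore
\[
\log(1+\nu v(t_{n+1}))-\log\frac{\Phi(g_{n+N})}{\Phi(g_n)}=\nu\Big(v(t_{n+1})-\frac{g_n}{E(g_n)}\bar v_n\Big)+O\big(\nu^2(|v(t_{n+1})-\bar v_n|+g_n^2)\big).
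\]
By \eqref{DV}, the total variation of $v$ over a round is $O(1)$. Hence the errors add up to $O(\nu^2)$ in each round, whatever the value of $N$. In late rounds, $\sum_{n\in\mathcal R_k}g_n=1+O(\nu)$. Moreover,
\[
P(1-s)=\frac{E(s)}{E(1)}+\psi(1)-\frac12.
\]
We now sum over $n\le kN$ and use \eqref{GAPID} and Lemma \ref{JAC}{\sl (ii)}. The early rounds, the shift from $t_n$ to $t_{n+1}$, and the replacement of $\Phi(g_n)$ by $g_n$ produce terms that stay bounded as $k\to\infty$. This gives
\[
\frac1{\nu k}\log\rho_k=\frac1k\sum_{l<k}(J^l+\Psi^l)-\frac1{E(1)}\int E\,d\kappa-\psi(1)+O(\nu)+o(1).
\]
Proposition \ref{VOLUME} then follows from \eqref{SUBEXP}.\hfill$\Box$

\subsection{Application to non-increasing delay densities}
Here we prove Proposition \ref{EXPLICIT}. Its assumptions imply $\tau\le R/8$ and hence $\beta\le1$. Let $\gamma$ be the largest gap length in a late round $k$, and let $\gamma'=\max(\gamma,\frac12)+4\nu$. All gaps in rounds $k$ and $k+1$ have length at most $\gamma'$.

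Let $j\in\mathcal R_k$ and $s_0\le\frac14$, and let $t_j+d$ be the last firing time in $[t_j,t_j+s_0]$. By convexity of $E$, the mean of $r$ over a gap of length $g\le s_0$ is at least
\[
\frac{E(g/2)}{E(g)}=\frac1{1+e^{\beta g/2}}\ge\frac{E(s_0)}{E(2s_0)}\ge\frac{E(s_0)}{E(\gamma')}.
\]
Consequently,
\[
\int_0^{s_0}r(t_j+s)\,ds\ge\frac1{E(\gamma')}\Big(d\cdot E(s_0)+\int_0^{s_0-d}E\Big)\ge\frac1{E(\gamma')}\int_0^{s_0}E.
\]
The measure $\kappa$ is a mixture of uniform laws on such intervals $[0,s_0]$. Hence the firings of round $k$ contribute at least $\int E\,d\kappa/E(\gamma')-C\nu$ to $\sum_lJ^l$. Also, $\Psi^k\ge\psi(\gamma)$. By \eqref{VOLINEQ}, the upper time average of
\[
F(\gamma)=\Big(\frac1{E(\max(\gamma,\frac12))}-\frac1{E(1)}\Big)\int E\,d\kappa-\psi(1)+\psi(\gamma)
\]
is at most $C\nu$ in almost every trajectory.

On $(0,1]$, we have $-(1/E)'(g)=\beta^2/(4\sinh^2\frac{\beta g}2)\ge0.9/g^2$ and $0\le\psi'(g)\le\beta g/6$. Since $\int E\,d\kappa\ge\tau$ and $\gamma\le1+O(\nu)$, it follows that, for small $\lambda$,
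\[
F(\gamma)\ge\Big(0.9\,\tau-\frac\beta6\Big)(1-\gamma)-C\nu\ge\frac\beta{100}(1-\gamma)-C\nu.
\]
Thus $1-\gamma\le C\lambda$ in infinitely many rounds. In such a round, the largest gap is followed by a full block of length $O(\lambda)$. Lemma \ref{TRAP} applies as soon as $\nu$ is small enough, independently of $N$.\hfill$\Box$

\section{Cluster analysis in the limit of small delay}\label{S-LIMIT}
This section proves Theorem \ref{MAIN}. The heuristic after Proposition \ref{VOLUME} overlooks two difficulties. First, a trajectory need not consist of equally spaced clusters, or of clusters at all. Second, $J^k$ can be much smaller than $\tau$ when each time $t_j+s$ falls just after some other firing. We deal with both by means of the invariant measures of a limit flow.

We argue by contradiction. Given $\delta$ and $M$, assume that there is a sequence of systems with $\tau\to0$, each having a trajectory that satisfies \eqref{VOLINEQ} and violates the conclusion. We may assume that the setting, (F) or (D), and the violated item are the same along the sequence. We omit the index of the sequence. Unless otherwise stated, limits and $o(\cdot)$ refer to it.

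The ratio $\beta/\tau$ is bounded. For item {\sl (i)} this is the hypothesis, and for item {\sl (ii)} it follows from $K_\delta\le1+1/\delta$. Hence $\beta,\nu\to0$, and we may assume that
\begin{equation}\label{KSTAR}
\frac\beta\tau\to b\qquad\text{and}\qquad(1+\delta)\frac{2\tau_c}\tau\to K_*\ge(1+\delta)(1-c\delta^2)\frac b{12}.
\end{equation}
Since $\beta\to0$, we may also assume that $r(t)\ge(t-t_n)/(2g_n)$ on the $n$th gap.

\subsection{The limit flow}
Let $X$ be the set of pairs $(\mu,S)$, where $S\subset\R/\Z$ is closed and $\mu$ is a probability measure carried by $S$. With the weak and Hausdorff topologies, $X$ is a compact metric space. Let $a$ be the $1$-periodic function equal to $\theta(1-\theta)/2$ on $[0,1]$, and let $u=a*\mu$. Then
\[
|u'|\le\tfrac12\qquad\text{and}\qquad u''=\mu-d\theta.
\]
Since $a$ is Lipschitz, transporting $\mu$ and $S$ with the velocity field $u-u(0)$ defines a continuous flow on $X$, by the usual Gronwall argument for mean-field equations \cite{D79}. We denote its time by $\sigma$. The flow preserves the cyclic order of points and the masses of atoms.

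Let $\mu^k=\frac1N\sum_i\delta_{\theta_i^k}$. Integrating \eqref{VFORM} and using $P=a'+O(\beta)$, we find that
\[
\theta_i^{k+1}=\theta_i^k+\nu\big(a*\mu^k(\theta_i^k)-a*\mu^k(0)+o(1)\big),
\]
uniformly in $i$ and in the rounds after $t_*+2$. This is an Euler scheme with step $\nu$. By Gronwall's inequality, the points $\theta_i^{k+\lfloor\sigma/\nu\rfloor}$ follow the flow issued from $(\mu^k,S^k)$ up to $o(1)$, locally uniformly in $\sigma\in\R$.

For each system, choose $k_0$ so that round $k_0-\lceil\nu^{-2}\rceil$ starts after $t_*+2$. Let $k$ be a random integer, uniform in $[k_0,k_1)$. We take $k_1$ so large that $\nu\tau(k_1-k_0)\to\infty$ and that $\E(J^k+\Psi^k)$ exceeds the right-hand side of \eqref{VOLINEQ} by at most $\tau^2$. For item {\sl (ii)}, we also choose it so that $\E K_\delta(S^k)\ge2(1+\delta)\tau_c/\tau$.

Along a subsequence, the law of $(\mu^k,S^k)$ converges. The limit is invariant under the flow, because $\nu(k_1-k_0)\to\infty$. By Skorokhod's representation theorem, we may assume that $(\mu^k,S^k)\to(\mu,S)$ almost surely. Let
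\[
J(\sigma)=J^{k+\lfloor\sigma/\nu\rfloor}\qquad\text{and}\qquad\mathcal J=\frac1{2\tau}\int_\R e^{-|\sigma|}J(\sigma)\,d\sigma,
\]
with $J^l=0$ for $l<0$. As $J^l=O(1)$, we have $\E\mathcal J=\E J^k/\tau+o(1)$.

The components of the complement of $S$ are called the gaps of $S$. The sum $\Gamma(S)$ of their squared lengths equals $4\int\operatorname{dist}(\theta,S)\,d\theta$, so it is continuous on $X$. Dividing \eqref{VOLINEQ} by $\tau$, we obtain
\begin{equation}\label{BUDGET}
\limsup\E\mathcal J+\frac b{12}\E\Gamma(S)\le1+\frac b{12}+Cc\delta^2b.
\end{equation}

\subsection{Structure of the limit measure}
Define the following lower semicontinuous function on $X$:
\[
\Lambda(\mu,S)=\int\frac{d\mu(\theta)}{g^+(\theta)}\in[1,\infty],\quad\text{where}\quad g^+(\theta)=\inf\{h>0:\theta+h\in S\}.
\]
We write $\Lambda(\sigma)$ for its value along the flow. In setting (F), the set $S=\supp\mu$ has at most $M$ points, so $\Lambda$ is finite. In setting (D), finiteness is a consequence of \eqref{BUDGET}.

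\begin{Lem}\label{INTEG}
In setting (D), we have $\E\Lambda<\infty$.
\end{Lem}
\begin{proof}
For $j\in\mathcal R_k$, let $I_j$ be the union of the gaps that meet $(t_j,t_j+M\tau)$. The subset of $I_j$ where $r\le\tau/(4M|I_j|)$ has length at most $\tau/(2M)$. So $t_j+s$ avoids it with $\kappa$-probability at least $\frac12$. Hence
\[
\frac{J^k+J^{k+1}}\tau\ge\frac R{8M}\cdot\frac1N\sum_{j\in\mathcal R_k}\frac1{|I_j|}.
\]
If the point of $S^k$ that represents $t_j$ converges to $\theta$, then $\limsup|I_j|\le g^+(\theta)$. By Fatou's lemma for weakly convergent measures, the lower limit of the last average is at least $\Lambda(\mu,S)$. The left-hand side has bounded expectation by \eqref{BUDGET}. A second application of Fatou's lemma concludes the proof.
\end{proof}

\begin{Lem}\label{STRUCT}
In both settings, almost surely, $S=\supp\mu$ and this set has a finite number $K$ of points. The length $g(\sigma)$ of each of its gaps satisfies
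\begin{equation}\label{RECUR}
\lim_{\sigma\to\pm\infty}\frac{\log g(\sigma)}\sigma=0\qquad\text{and}\qquad\liminf_{\sigma\to\pm\infty}\frac1\sigma\int_0^\sigma g>0.
\end{equation}
Moreover, $\E K\le\E\Lambda$.
\end{Lem}
\begin{proof}
Since $\Lambda<\infty$, the measure $\mu$ is purely atomic. An atom of mass $W$ is followed by a gap of $S$ of length $g\ge W/\Lambda$. The process $\log\Lambda(\sigma)$ is stationary and $\frac12$-Lipschitz. By Birkhoff's theorem applied to its increments, $\sigma^{-1}\log\Lambda(\sigma)$ converges almost surely as $\sigma\to\pm\infty$. The limit is $0$, because this quantity tends to $0$ in probability. By the same theorem, the time averages of $1/\Lambda$ have positive limits. So \eqref{RECUR} holds for every gap that follows an atom.

Consider two adjacent arcs $(y',y)$ and $(y,y'')$ transported by the flow, with lengths $\ell$ and $g$, such that $\mu((y,y''))=0$. From $u''=\mu-d\theta$, we get
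\begin{equation}\label{ARCS}
\frac{d\log\ell}{d\sigma}=u'(y^-)+\frac\ell2-\int_{(y',y)}\frac{\theta-y'}\ell\,d\mu,\qquad\frac{d\log g}{d\sigma}=u'(y^-)+\mu(\{y\})-\frac g2.
\end{equation}
We use the difference of these two identities three times.

{\sl Number of atoms.} Let $y$ be an atom of mass $W$ and let $(y,y'')$ be the gap that follows it. Choose an atom $y'\in[y-1,y)$ with $\mu((y',y))\le W$. Then $\frac d{d\sigma}\log(g/\ell)\le2W-g/2$. Both $\log g$ and $\log\ell$ are sublinear in $\sigma$, so the upper time average of $g$ is at most $4W$. By Jensen's inequality, the lower time average of $W/g$ is at least $\frac14$. Summing over the atoms and using Fatou's lemma, we see that their number $K$ satisfies $\E K\le4\E\Lambda$. Hence $K$ is finite in setting (D), as it is in setting (F).

{\sl Equality $S=\supp\mu$.} Let $y'$ and $y''$ be consecutive atoms, and suppose that the gap following $y'$ ends at $y<y''$. Then $\frac d{d\sigma}\log(g/\ell)=-(g+\ell)/2$, and \eqref{RECUR}, applied to $\ell$, shows that $g\to0$ as $\sigma\to+\infty$. Therefore, the total length of the gaps that follow atoms tends to $1$. By invariance, it equals $1$ almost surely, which means that $S=\supp\mu$.

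{\sl Lower bound on $\E\Lambda$.} Label the atoms cyclically. Let $W_i$ be their masses, and let $\bar g_i$ be the average over $[0,\sigma]$ of the length of the gap following the $i$th atom. By \eqref{RECUR} and \eqref{ARCS}, we have $\bar g_{i-1}+\bar g_i\to2W_i$ as $\sigma\to+\infty$. Jensen's inequality and the inequality of arithmetic and geometric means yield
\[
\liminf_{\sigma\to+\infty}\frac1\sigma\int_0^\sigma\Lambda\ge\liminf_{\sigma\to+\infty}\sum_{i=1}^K\frac{W_i}{\bar g_i}=\liminf_{\sigma\to+\infty}\sum_{i=1}^K\frac{\bar g_{i-1}+\bar g_i}{2\bar g_i}\ge K.
\]
Fatou's lemma and invariance then give $\E\Lambda\ge\E K$.
\end{proof}

\subsection{Contraction of the clusters below the scale of the delay}
So far, the clusters are only known to have width $o(1)$. To bound $J^k$ from below, we show that nearly all firings in a cluster occur within $o(\tau)$ of its last one.

\begin{Lem}\label{TIGHT}
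Almost surely, $\liminf\mathcal J\ge\frac12\int_\R e^{-|\sigma|}\Lambda(\sigma)\,d\sigma$. Moreover, if $K=1$ with positive probability, then some trajectory in the sequence synchronizes.
\end{Lem}
\begin{proof}
By \eqref{BUDGET} and Fatou's lemma, $\liminf\mathcal J$ is almost surely finite. Fix a sample point where this and the conclusions of Lemma \ref{STRUCT} hold, and pass to a subsequence that realizes the lower limit. Then
\begin{equation}\label{COST}
\frac1\tau\int_{-L}^LJ(\sigma)\,d\sigma\quad\text{remains bounded, for every }L>0.
\end{equation}

Exactly $K$ gaps of round $k$ have lengths that do not tend to $0$. Let $y$ be an atom, with mass $W$, and let $g_-(\sigma)$ and $g_+(\sigma)$ be the lengths of the gaps of $S$ before and after it. This atom corresponds to a block $G=[t_p,t_q]$ with $q\in\mathcal R_k$ and $(q-p+1)/N\to W$. We evaluate quantities {\sl at time $\sigma$} by adding $N\lfloor\sigma/\nu\rfloor$ to all indices. Locally uniformly in $\sigma$, we have $|G|\to0$, $g_{p-1}\to g_-$ and $g_q\to g_+$. By \eqref{VFORM} and \eqref{ARCS}, we also have
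\[
v(t_p)\to u'(y^-)=\frac{d\log g_-}{d\sigma}-\frac{g_-}2.
\]

Suppose that an index $j\in[p,q]$ satisfies
\begin{equation}\label{NOPULSE}
\int_{-L}^L\omega([t_p,t_j))\,d\sigma\to0\quad\text{for every }L>0.
\end{equation}
Then \eqref{BLOCK} shows that, for every interval $I\subset[t_p,t_j]$ between two firings,
\begin{equation}\label{SHRINK}
|I(\sigma)|\le(1+o(1))\,\chi(\sigma',\sigma)\,|I(\sigma')|,\quad\text{where}\quad\chi(\sigma',\sigma)=\frac{g_-(\sigma)}{g_-(\sigma')}\exp\Big(-\frac12\int_{\sigma'}^\sigma g_-\Big).
\end{equation}
This holds uniformly in $I$ and locally uniformly in $\sigma'<\sigma$. By \eqref{RECUR}, $\chi(\sigma',\sigma)\to0$ as $\sigma'\to-\infty$, locally uniformly in $\sigma$. We shall deduce that, at every time $\sigma$,
\begin{equation}\label{FRONT}
\frac1N\sum_{j=p}^q\min\Big(1,\frac{t_q-t_j}\tau\Big)\to0.
\end{equation}
Below, $w\to0$ denotes a positive upper bound for $|G|$ on the bounded time interval under consideration. Notice that $\sum_{p\le n<q}J_n\le J(\sigma)+J(\sigma-\nu)$ at time $\sigma$.

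\medskip\noindent
{\sl Setting (F).} We show by induction on $j\in[p,q]$ that $t_j-t_p=o(\tau)$, locally uniformly in $\sigma$. This is trivial for $j=p$. Assume it for $j-1$. At any time when $t_j-t_p>\tau$, the point $t_p+\tau$ lies in $[t_{j-1}+\tau/2,t_j)$, so that
\[
J_{j-1}\ge\frac RM\cdot\frac\tau{4w}.
\]
By \eqref{COST}, the measure of the set of such times in $[-L,L]$ tends to $0$. At all other times, $\omega([t_p,t_j))=0$. Hence \eqref{NOPULSE} holds. Moreover, each interval $[-L-1,-L]$ eventually contains a time $\sigma'$ at which $t_j-t_p\le\tau$. We apply \eqref{SHRINK} to $I=[t_p,t_j]$ and then let $L\to\infty$. This completes the induction, and \eqref{FRONT} follows.

\medskip\noindent
{\sl Setting (D).} On $G$, the measure $\omega$ has density at most $2M/\tau$. For any $\eta>0$, the subset of $G$ where $r\le\eta\tau/w$ has length at most $2\eta\tau$. Therefore
\[
\omega(G)\le4M\eta+\frac w{\eta\tau}\sum_{p\le n<q}J_n.
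\]
By \eqref{COST}, and since $\eta$ is arbitrary, \eqref{NOPULSE} holds for $j=q$. In particular, we can choose times $\sigma'\in[-L-1,-L]$ at which $\omega(G)\to0$. Each index $j\in[p,q]$ with $t_q-t_j>M\tau$ contributes at least $R/N$ to $\omega(G)$, so there are $o(N)$ such indices at time $\sigma'$. For the other indices, we apply \eqref{SHRINK} to $I=[t_j,t_q]$. The left-hand side of \eqref{FRONT} is thus at most $M\chi(\sigma',\sigma)+o(1)$. Letting $L\to\infty$ proves \eqref{FRONT}.

\medskip
In both settings, \eqref{FRONT} implies that, at every time $\sigma$,
\[
J_q\ge\frac{1+o(1)}{Ng_+}\sum_{j=p}^q\int\big(s-(t_q-t_j)\big)^+\kappa(ds)\ge\frac{1+o(1)}{Ng_+}\sum_{j=p}^q\big(\tau-(t_q-t_j)\big)^+=\tau\Big(\frac W{g_+}+o(1)\Big).
\]
Summing over the atoms gives $\liminf J(\sigma)/\tau\ge\Lambda(\sigma)$. The first assertion follows from Fatou's lemma.

If $K=1$, the block $G$ is full and $|G|\to0$. In both settings, $\kappa((0,d])\le M\min(1,d/\tau)$ for all $d\ge0$. By \eqref{FRONT}, the assumptions of Lemma \ref{TRAP} eventually hold. This proves the second assertion.
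\end{proof}

\subsection{End of the proof of Theorem \ref{MAIN}}
Let $\bar K=\E K$. Lemmas \ref{STRUCT} and \ref{TIGHT}, invariance and Fatou's lemma give $\bar K\le\E\Lambda\le\liminf\E\mathcal J$. Furthermore, $\Gamma(S)\ge1/K$, so $\E\Gamma(S)\ge1/\bar K$. Inserting these bounds in \eqref{BUDGET}, we obtain
\[
\Big(1-\frac1{\bar K}\Big)\Big(\bar K-\frac b{12}\Big)\le Cc\delta^2b.
\]
If $\bar K\ge2$, this yields $\bar K\le(1+24Cc\delta^2)\,b/12$. For $c$ small, the latter bound is less than $K_*$ by \eqref{KSTAR}. In all cases,
\[
\bar K<\max(2,K_*).
\]

For item {\sl (i)}, we have $K_*\le2$. Hence $\bar K<2$, and $K=1$ with positive probability. By Lemma \ref{TIGHT}, one of the trajectories synchronizes, which is a contradiction.

For item {\sl (ii)}, we have $K_*\ge2$, hence $\bar K<K_*$. However, $K_\delta$ is bounded and upper semicontinuous, and $K_\delta(S)\le K$. Therefore $K_*\le\limsup\E K_\delta(S^k)\le\bar K$, which is again a contradiction.\hfill$\Box$

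\section{Concluding remarks}
Local and global synchrony respond differently to the delay in this model. The synchronized orbit is locally stable for arbitrarily small $\tau>0$ \cite{FT24}. For it to attract almost every trajectory in a population of even size, the delay must also outweigh the degradation of the activator. Inequality \eqref{VOLINEQ} shows how the two effects compete. When the population splits into $K$ equally spaced clusters, the delay adds about $\nu(K-1)\tau$ to the growth rate of volumes, while degradation subtracts about $\nu(1-1/K)\beta R^2/12$. Hence a longer-lived activator needs a shorter delay to synchronize the population.

Our results have three limitations. They require $\nu/\beta$ to be small. The constant $\epsilon$ in Theorem \ref{MAIN} comes from a compactness argument and is not explicit. Finally, for a fixed delay, we have not shown that $\epsilon$ can be chosen independently of $N$. The obstacle is a resonance. If the population forms about $R/\tau$ equally spaced clusters, each delayed firing can fall just after the next cluster has fired. Then $J^k$ is so small that \eqref{VOLINEQ} cannot exclude this state. Any fixed relative dispersion of the delay, as in setting (D), removes the resonance. Whether resonant states can attract a set of positive measure when the delay is exactly fixed remains open.

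\appendix
\section{Jacobian of the firing times}\label{A-JAC}
We prove Lemma \ref{JAC}. The activator has a long memory, of order $1/\beta$. This is compensated by the fact that it depends only weakly on each past firing time.

\paragraph{Dependence of $A$ on the firing times.} Consider the convex set of increasing sequences $(t_n)$ with $t_j^0\in(0,T(0))$ whose periods $T_j^l=t_j^{l+1}-t_j^l$ satisfy
\[
R\le T_j^l\le\beta A_{\max}\qquad\text{and}\qquad|T_j^{l+1}-T_j^l|\le4\nu.
\]
It contains the firing sequences of all trajectories with the given history. For any sequence in this set, let $t_j^{-1}=0$, let $x_j(t)=t_j^l-t$ on $(t_j^{l-1},t_j^l]$, and define $A$ by \eqref{ODE2}. Then $|\dot A|\le2$. For $t\ge0$, the value $A(t)$ is a continuous and piecewise smooth function of $t$ and of the sequence, with
\begin{equation}\label{PARTIAL}
N\frac{\partial A(t)}{\partial t_j^l}=\int_{t_j^{l-1}\wedge t}^{t_j^l\wedge t}e^{-\beta(t-t')}dt'-T_j^l\,e^{-\beta(t-t_j^l)}1_{\{t>t_j^l\}}.
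\end{equation}
If $l\ge1$ and $t>t_j^l$, the right-hand side is
\[
e^{-\beta(t-t_j^l)}\Big(\frac{1-e^{-\beta T_j^{l-1}}}\beta-T_j^l\Big)=O(\beta)\,e^{-\beta(t-t_j^l)}.
\]
Now let $t=t_i^k-s$ with $0<s\le R/4$. Then \eqref{PARTIAL} vanishes for $l\ge k+2$, and $t-t_j^l>(k-l-2)R$ for $l\le k-2$. So, for $0\le l\le k+1$, its modulus is at most
\[
\pi_{k,l}=C\big(\beta+1_{\{l=0\}}+1_{\{l\ge k-1\}}\big)e^{-\beta(k-l)/2}.
\]
These weights satisfy
\begin{equation}\label{WEIGHTS}
\sum_l\pi_{k,l}\,e^{\beta(k-l)/4}\le C\qquad\text{and}\qquad\sum_l\pi_{k,l}\,e^{\beta(k-l)/4}|k-l|\le\frac C\beta.
\end{equation}

\paragraph{Proof of item (i).} We have $t_i^{k+1}=t_i^k+R+\nu\int A(t_i^k-s)\kappa(ds)$. Integrating along the segment between two firing sequences gives
\[
\|\xi^{k+1}-\xi^k\|\le\nu\Big(2\|\xi^k\|+\sum_{l=0}^{k+1}\pi_{k,l}\|\xi^l\|\Big).
\]
Assume that $\|\xi^{l+1}-\xi^l\|\le C_1\nu\|\xi^l\|$ for all $l<k$. If $C_1\lambda$ is small, then $\|\xi^l\|\le e^{\beta(k-l)/4}\|\xi^k\|$ for $l\le k$. By \eqref{WEIGHTS}, the right-hand side above is at most $C'\nu(\|\xi^k\|+\|\xi^{k+1}\|)$, where $C'$ does not depend on $C_1$. The induction closes with $C_1=4C'$.

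It follows that, almost everywhere, $Z^{k+1}=(I+\nu B^k)Z^k$ with $\|B^k\|\le C_1$. The matrices $U^{l,k}=Z^l(Z^k)^{-1}$ satisfy $\|U^{l,k}\|\le e^{\beta(k-l)/4}$ for $l\le k$, and
\begin{equation}\label{UMAT}
U^{l,k}-I=-\nu\sum_{m=l}^{k-1}U^{l,m+1}B^m\quad(l\le k),\qquad U^{k+1,k}-I=\nu B^k.
\end{equation}

\paragraph{Proof of item (ii).} Fix $s$. A coincidence $t_i^k-s=t_j^l$ requires $j\ne i$ and $l\in\{k-1,k\}$. It occurs only on a null set, because the Lipschitz function $t_i^k-t_j^l$ has non-zero gradient almost everywhere, by item {\sl (i)}. The set where $t_i^0-s$ is zero, or is a point at which the history is not differentiable, is also null. By Fubini's theorem, for almost every $\mathbf x^0$ we may differentiate under the integral with respect to $\kappa$. We obtain
\[
B^k=D^k+\sum_{l=0}^{k+1}H^{k,l}U^{l,k},\qquad D^k=\operatorname{diag}\big(v(t_i^k)\big),\qquad H^{k,l}_{ij}=\int\frac{\partial A}{\partial t_j^l}(t_i^k-s)\,\kappa(ds).
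\]

To keep the errors independent of $N$, we use the norm $\|H\|_*=\sum_j\max_i|H_{ij}|$. It dominates both $|\tr H|$ and $\|H\|$, and it satisfies $\|VHV'\|_*\le\|V\|\,\|H\|_*\|V'\|$ for all matrices $V,V'$. We have $\|H^{k,l}\|_*\le\pi_{k,l}$, hence $\|B^k-D^k\|_*\le C$. Factoring out $I+\nu D^k$ and expanding the logarithm gives
\begin{equation}\label{LOGDET}
\log\det(I+\nu B^k)=\sum_{i=1}^N\log(1+\nu v(t_i^k))+\nu\sum_l\tr\big(H^{k,l}U^{l,k}\big)+O(\nu^2).
\end{equation}

Shifting all firing times of oscillator $j$ translates the function $x_j$. Therefore
\[
N\sum_l\frac{\partial A(t)}{\partial t_j^l}=-\dot A_j(t)+O(e^{-\beta t}).
\]
This identity has two consequences. First, by Lemma \ref{LATE}, for $k$ large,
\begin{equation}\label{TRACE}
\sum_l\tr H^{k,l}=-\int P(1-s)\,\kappa(ds)+O(\nu).
\end{equation}
Second, $(D^k+\sum_lH^{k,l})\one\to0$ as $k\to\infty$, where $\one=(1,\dots,1)^T$. With \eqref{WEIGHTS} and \eqref{UMAT}, the latter implies
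\[
\limsup_k\|B^k\one\|\le\limsup_k\sum_l\pi_{k,l}\|(U^{l,k}-I)\one\|\le C\lambda\limsup_k\|B^k\one\|.
\]
Since $\lambda$ is small, all these upper limits vanish.

By \eqref{LOGDET} and \eqref{TRACE}, it remains to show that $\sum_l\tr\big(H^{k,l}(U^{l,k}-I)\big)=O(\nu)$ for $k$ large. The three terms with $l\ge k-1$ are $O(\nu)$ by \eqref{UMAT}. For $l\le k-2$, formula \eqref{PARTIAL} shows that $H^{k,l}_{ij}=z_iH^{k,l}_{1j}$, where $z_i=e^{-\beta(t_i^k-t_1^k)}=1+O(\beta)$. Hence
\[
\big|\tr\big(H^{k,l}(U^{l,k}-I)\big)\big|\le\pi_{k,l}\|(U^{l,k}-I)\mathbf z\|\le\pi_{k,l}\|(U^{l,k}-I)\one\|+C\beta\,\pi_{k,l}\|U^{l,k}-I\|.
\]
After summation over $l$, the first term tends to $0$, as shown above. The second is $O(\nu)$ by \eqref{WEIGHTS} and \eqref{UMAT}. The lemma is proved.\hfill$\Box$

\end{document}
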